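# A short proof that time invariance characterizes critical Tokunaga trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kovchegov and Zaliapin proved that a geometric branching process is time invariant if and only if $p=1/2$ and $T_k=(c-1)c^{k-1}$ for some $c\ge1$. We give a self-contained proof consisting of one expectation and one inequality.

## 1. The theorem

Fix $0<p<1$ and arbitrary nonnegative numbers $T_1,T_2,\dots$. Put
$$S_0=1,\qquad S_k=1+T_1+\dots+T_k .$$
The *geometric branching process* of [1] is a discrete-time population in which each member has an *order* in $\{1,2,\dots\}$. At time $0$ there is one progenitor, whose order is $K$ with probability $p(1-p)^{K-1}$. At each step, every member of order $K$ independently does exactly one of the following.

- With probability $1/S_{K-1}$, it terminates. It leaves two offspring of order $K-1$ if $K>1$, and none if $K=1$.
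- With probability $T_j/S_{K-1}$, for $1\le j\le K-1$, it survives and produces one offspring of order $K-j$.

Let $x_K(s)$ be the expected number of members of order $K$ at time $s$, and let $\mathbf x(s)=(x_K(s))_{K\ge1}$. The process is *time invariant* if $\mathbf x(s)=\mathbf x(0)$ for all $s$. Each $\mathbf x(s+1)$ is obtained from $\mathbf x(s)$ by the same linear map, so time invariance is equivalent to $\mathbf x(1)=\mathbf x(0)$. In [1] this condition is written $\mathbb G\mathbb S^{-1}\pi=\mathbf 0$.

**Theorem** (Kovchegov and Zaliapin [1, Theorem 2]). *The process is time invariant if and only if $p=1/2$ and there is $c\ge1$ such that $T_k=(c-1)c^{k-1}$ for all $k\ge1$.*

Since $T_k=S_k-S_{k-1}$, the condition on $(T_k)$ says exactly that $S_k=c^k$ for all $k\ge0$.

## 2. Previous work and what is new

The proof in [1] has two parts. Its Lemma 1 shows that time invariance is equivalent to $p=1/2$ together with
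$$\frac1{S_k}=\sum_{i\ge1}2^{-i}\frac{S_i}{S_{k+i}}\qquad\text{for all }k\ge0. \tag{1}$$
It does so by rearranging the coordinate equations and using induction.

The main difficulty is its Lemma 2, which solves (1). That proof splits into two cases, according to whether the ratios $S_k/S_{k+1}$ attain their supremum. The first case uses a maximum principle and a backward induction. The second iterates an $\varepsilon$-estimate to find arbitrarily long runs of nearly maximal ratios, and then takes two successive limits.

The survey [2, Section 6.7.4] also proves the theorem by solving the nonlinear system for these ratios, and the result is restated in [3]. I know of no simpler proof of the theorem in the literature.

One could instead solve (1) by quoting a general result on the integrated Cauchy functional equation. Shanbhag's lemma [4] (see also [5]) implies that a positive sequence satisfying $v_k=\sum_{i\ge1}w_iv_{k+i}$ for all $k\ge0$, where $w_i\ge0$ and $w_1>0$, is geometric. This applies with $v_k=1/S_k$ and $w_i=2^{-i}S_i$. However, it only moves the difficulty into the cited lemma, and we do not use it.

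The theorem and the system (1) are due to [1]. The idea of examining an extremal ratio of consecutive terms also appears in [1], and is classical in the literature on Shanbhag's lemma. Two things are new here.

1. **A direct derivation of (1).** We count the members of order *greater than* $k$. This gives (1) and $p=1/2$ from a single formula, without induction.
2. **A solution of (1) by one inequality.** The weights $2^{-i}S_i$ in (1) are built from the unknown sequence itself, a feature that the general lemma lacks. We apply the extremal ratio bound *to the weights*, which turns the tail of equation $k$ into equation $k+1$. This shows at once that the extremal ratio is attained at $k=0$. The case distinction, the iterated estimates and the long runs are then unnecessary.

The proof uses no outside results and no growth or strict positivity assumption on $(T_k)$.

## 3. Proof of the theorem

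### Step 1: count the members of order greater than $k$

For $k\ge0$, let $\Delta_k$ be the expected change, from time $0$ to time $1$, in the number of members of order greater than $k$. Then
$$\Delta_k=\sum_{K>k}\bigl(x_K(1)-x_K(0)\bigr),$$
so the process is time invariant if and only if every $\Delta_k$ is zero.

To compute $\Delta_k$, condition on the order $K$ of the progenitor.

- If $K\le k$, the count stays at zero.
- If $K=k+1$, the count drops by one if the progenitor terminates, and is otherwise unchanged. The drop has probability $1/S_k$.
- If $K=k+1+i$ with $i\ge1$, the count rises by one if the progenitor terminates, or if it survives and produces an offspring of order $K-j$ with $j\le i$. It is otherwise unchanged. The rise has probability $(1+T_1+\dots+T_i)/S_{k+i}=S_i/S_{k+i}$.

Therefore
$$\Delta_k=p(1-p)^k\left(\sum_{i\ge1}(1-p)^i\frac{S_i}{S_{k+i}}-\frac1{S_k}\right),$$
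where the series converges because $S_i\le S_{k+i}$. In particular, $\Delta_0=1-2p$. Hence the process is time invariant if and only if $p=1/2$ and (1) holds.

### Step 2: solve (1)

If $S_k=c^k$, both sides of (1) equal $c^{-k}$. This proves sufficiency.

Conversely, assume (1) and put
$$c=\inf_{k\ge0}\frac{S_{k+1}}{S_k},\qquad\text{so that}\qquad 1\le c\le S_1 .$$
Split off the first term of (1), use $S_{i+1}\ge cS_i$ in the remaining terms, and apply (1) at $k+1$:
$$
\begin{aligned}
\frac2{S_k}
&=\frac{S_1}{S_{k+1}}+\sum_{i\ge1}2^{-i}\frac{S_{i+1}}{S_{k+1+i}}\\
&\ge\frac{S_1}{S_{k+1}}+c\sum_{i\ge1}2^{-i}\frac{S_i}{S_{k+1+i}}
=\frac{S_1+c}{S_{k+1}} .
\end{aligned}\tag{2}
$$
Thus $2S_{k+1}/S_k\ge S_1+c$ for every $k\ge0$. Taking the infimum gives $2c\ge S_1+c$, so $c=S_1$.

For $k=0$, both ends of (2) now equal $2$. Each inequality $S_{i+1}\ge cS_i$ with $i\ge1$ was used in (2) with a positive coefficient, so each is an equality. Together with $S_1=c$, this gives $S_k=c^k$ for all $k$. $\qquad\blacksquare$

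## 4. A remark on the nonlinear system

Step 2 uses the monotonicity of $(S_k)$ only to get $c\ge1$. The rest needs only $S_0=1$ and $S_k>0$. It therefore also solves the abstract nonlinear problem of [1, Lemma 2], with no boundedness assumption.

**Corollary.** *If positive numbers $a_0,a_1,\dots$ satisfy*
$$\sum_{j\ge1}2^{-j}\,a_ja_{j+1}\cdots a_{j+n-1}=a_0a_1\cdots a_{n-1}\qquad\text{for all }n\ge1,$$
*then they are all equal.*

*Proof.* Put $S_0=1$ and $S_k=(a_0\cdots a_{k-1})^{-1}$. The hypothesis is (1) for $k\ge1$, and (1) is automatic for $k=0$. Step 2 gives $S_k=S_1^k$, so $a_k=S_k/S_{k+1}=1/S_1$ for every $k$. $\qquad\blacksquare$
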